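\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\G}{\mathcal G}

\title[A semiprime ring without invariant prime ideals]
{A semiprime ring with a derivation\\ that leaves no prime ideal invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field of positive characteristic we construct a semiprime
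algebra of dimension \(\aleph_1\) with a derivation \(d\) such that
\(1\in d(P)\) for every prime ideal \(P\). This answers in the negative
the question whether the derivation-invariant prime ideals of a
semiprime ring intersect in zero. Chuang and Lee gave a positive answer
for countable rings and for PI rings. We extend their results to
countably generated algebras over any commutative ring and to rings of
bounded index. For rings with no uncountable direct sum of ideals, a
positive answer up to cardinality \(\kappa\) is equivalent to Martin's
axiom for \(\kappa\) dense sets.
\end{abstract}

\maketitle

\section{Introduction}

If \(P\) is a minimal prime ideal of a ring \(R\) and \(R/P\) has
characteristic zero, then every derivation of \(R\) maps \(P\) into
itself \cite[Proposition~1.1]{GW}. Call an ideal \emph{invariant} if
all derivations map it into itself. Say that a ring has \emph{enough
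invariant primes} if its invariant prime ideals intersect in zero.
Thus every semiprime \(\mathbb Q\)-algebra has enough invariant primes.
Chuang and Lee proved the same for countable semiprime rings and for
semiprime PI rings \cite{CL06}. We show that a nonzero semiprime ring
can have no invariant prime ideal at all.

Rings are associative and have an identity, and ideals are two-sided.
A \emph{derivation} is an additive map \(d\) with
\(d(xy)=d(x)y+xd(y)\). A derivation of an algebra is not assumed to be
linear over the scalars. A ring has \emph{bounded index} if there is an
\(n\) such that \(x^n=0\) for all its nilpotent elements \(x\).

The question whether the minimal prime ideals of a semiprime ring are
invariant is usually attributed to Herstein. Beidar and Mikhal\"ev
proved that they are when the index is at most \(n\) and every nonzero
torsion element has additive order greater than \(n\)
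\cite{BM}; see also \cite{CL91}. Without a condition on torsion, an
individual minimal prime can fail to be invariant
(Remark~\ref{rem:one}). To reduce a statement about derivations from
semiprime rings to prime rings, however, one only needs enough
invariant primes. This is the form of the question studied in
\cite{CL06} and in Matczuk's note \cite{Matczuk}. The orthogonal
completion of a semiprime ring always has enough invariant primes
\cite[Chapter~3]{BMM}. To our knowledge it has remained open whether
the ring itself does.

\begin{theorem}\label{main}
Let \(k\) be a field of characteristic \(p>0\). There are a semiprime
\(k\)-algebra \(R\) of dimension \(\aleph_1\) and a \(k\)-linear
derivation \(d\) of \(R\) such that \(d^p=0\) and
\[
 1\in d(P)\qquad\text{for every prime ideal \(P\) of \(R\).}
\]
The algebra \(R\) is locally finite-dimensional and is a subdirect
product of full matrix algebras over \(k\).
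\end{theorem}

So the answer is negative even if one fixes the derivation and asks
for a single prime ideal. The next result shows that no smaller
number of generators would do.

\begin{theorem}\label{thm:countable}
Let \(R\) be a semiprime ring that is countably generated as an
algebra over a commutative ring. Then the invariant minimal prime
ideals of \(R\) intersect in zero.
\end{theorem}

For countable rings see \cite{CL06}, and for algebras of countable
dimension over a field compare \cite{Matczuk}. In
Theorem~\ref{thm:countable} the scalar ring is arbitrary. It may be
taken to be the center of \(R\).

\begin{corollary}\label{threshold}
Let \(k\) be a nonzero commutative ring and \(\kappa\) a cardinal. All
semiprime \(k\)-algebras with at most \(\kappa\) generators have enough
invariant primes if and only if \(\kappa\le\aleph_0\) or \(k\) is a
\(\mathbb Q\)-algebra.
\end{corollary}

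Section~\ref{sec:other} treats two further finiteness conditions.
Semiprime PI rings have bounded index, so the following result
contains the PI case of \cite{CL06}.

\begin{theorem}\label{thm:index}
The invariant minimal prime ideals of a semiprime ring of bounded
index intersect in zero.
\end{theorem}

Call a ring \emph{ccc} if it contains no uncountable direct sum of
nonzero ideals. For such rings the least size of a counterexample is
governed by Martin's axiom \(\MA(\kappa)\), recalled in
Section~\ref{sec:martin}.

\begin{theorem}\label{thm:martin}
For an infinite cardinal \(\kappa\) and a prime number \(p\), the
following are equivalent.
\begin{enumerate}
\item[(a)] \(\MA(\kappa)\) holds.
\item[(b)] In every ccc semiprime algebra with at most \(\kappa\)
generators over a commutative ring, the invariant minimal prime ideals
intersect in zero.
\item[(c)] Every derivation of a nonzero ccc semiprime
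\(\mathbb F_p\)-algebra of cardinality at most \(\kappa\) maps some
prime ideal into itself.
\end{enumerate}
\end{theorem}

Two steps use techniques from Cimpri\v{c}'s work on prime left ideals.
One is to arrange countably many families of mutually annihilating
elements so that a prime quotient retains only countably many labels
\cite[Proposition~2.3]{Cimpric}. We do this with central idempotents
in Section~\ref{sec:space}. The other is the linearization of the
condition \(xRy=0\) in \cite[Lemma~3.4]{Cimpric}, which enters
Lemma~\ref{lem:test}.

\section{The counterexample}\label{sec:counterexample}

Fix a field \(k\) of characteristic \(p>0\). The algebra
\(k[b]/(b^p)\) has a derivation sending \(b\) to \(1\), and its only
prime ideal contains \(b\). It is not semiprime, but it embeds in a
matrix algebra to which the derivation extends.

We take one copy \(b_\alpha\) of \(b\) for each label \(\alpha\) and
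form an algebra of functions on a compact space. The matrix algebra
around \(b_\alpha\) is available only over an open set \(U_\alpha\).
Density of these sets will give semiprimeness. If they have no common
point, every prime ideal will contain some \(b_\alpha\).

\subsection{The algebra and the derivation}

Put \(B=k[b]/(b^p)\) and \(M=\End_k(B)\), the algebra of \(p\times p\)
matrices. Regard \(B\) as a subalgebra of \(M\) by multiplication.
Differentiation with respect to \(b\) is well defined on \(B\). It
gives an element \(\partial\in M\) with
\[
 \partial b-b\partial=1,\qquad \partial^p=0 .
\]

Let \(\Lambda\) be a set of \emph{labels}. For finite
\(F\subseteq\Lambda\) let \(M_F=\bigotimes_{\alpha\in F}M\). This is a
full matrix algebra over \(k\), and \(M_\emptyset=k\). Let \(T\) be the
direct limit of these algebras under the natural unital embeddings.
Write \(b_\alpha,\partial_\alpha\in T\) for the copies of
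\(b,\partial\) in the factor \(\alpha\).

For any \(S\subseteq\Lambda\), let \(M_S\) be the union of the \(M_F\)
with \(F\subseteq S\) finite. As a directed union of simple algebras,
it is simple. Let \(T_S\) be the subalgebra of \(T\) generated by
\(M_S\) and all \(b_\alpha\) with \(\alpha\in\Lambda\). Then
\begin{equation}\label{fiber}
 T_S\cong M_S\otimes_k
 k[\,b_\alpha:\alpha\notin S\,]/(\,b_\alpha^p:\alpha\notin S\,).
\end{equation}
The algebra \(T_S\) increases with \(S\), and it is the union of the
\(T_F\) with \(F\subseteq S\) finite.

Let \(X\) be a \emph{Boolean space}, that is, a nonempty compact
Hausdorff space with a basis of clopen sets. Let
\((U_\alpha)_{\alpha\in\Lambda}\) be a family of open subsets of
\(X\). For \(x\in X\) and finite \(F\subseteq\Lambda\), put
\[
 S(x)=\{\alpha\in\Lambda:x\in U_\alpha\},\qquad
 U_F=\bigcap_{\alpha\in F}U_\alpha ,
\]
where \(U_\emptyset=X\). Define
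\begin{equation}\label{algebra}
 R=\{f\colon X\to T : f\text{ is locally constant and }
 f(x)\in T_{S(x)}\text{ for all }x\in X\},
\end{equation}
with pointwise operations. The constant functions \(b_\alpha\) belong
to \(R\). So does the characteristic function \(1_V\) of each clopen
set \(V\), and it is a central idempotent. Moreover,
\begin{equation}\label{sections}
 1_Vt\in R\qquad\text{if \(F\) is finite, \(t\in T_F\), and
 \(V\subseteq U_F\) is clopen.}
\end{equation}

\begin{lemma}\label{lem:basic}
The algebra \(R\) is locally finite-dimensional. If \(\kappa\) is
infinite, \(|\Lambda|\le\kappa\), and \(X\) has at most \(\kappa\)
clopen sets, then \(\dim_kR\le\kappa\). There is a \(k\)-linear
derivation \(d\) of \(R\) with \(d^p=0\) and \(d(b_\alpha)=1\) for all
\(\alpha\).
\end{lemma}

\begin{proof}
By compactness, finitely many elements of \(R\) are constant on the
pieces of one finite clopen partition of \(X\), and their values lie in
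one \(M_F\) with \(F\) finite. Hence they generate a
finite-dimensional algebra. Also \(R\) lies in the span of the
functions \(1_Vt\), with \(V\) clopen and \(t\) in a basis of \(T\).
This gives the bound on the dimension.

Define a derivation of \(T\) by
\(\delta(t)=\sum_\alpha(\partial_\alpha t-t\partial_\alpha)\). On
\(M_F\), with \(F\) finite, only the terms with \(\alpha\in F\) can be
nonzero. So there \(\delta=\ad\partial_F\), where
\(\partial_F=\sum_{\alpha\in F}\partial_\alpha\). The
\(\partial_\alpha\) commute and the characteristic is \(p\), so
\(\partial_F^p=0\) and \((\ad\partial_F)^p=\ad(\partial_F^p)=0\). Thus
\(\delta^p=0\). Since \(\delta(M_S)\subseteq M_S\) and
\(\delta(b_\alpha)=1\), we have \(\delta(T_S)\subseteq T_S\) for all
\(S\). Therefore \(d(f)=\delta\circ f\) is a derivation of \(R\) with
the required properties.
\end{proof}

\subsection{The prime ideals}

Evaluation at \(x\) maps \(R\) onto \(T_{S(x)}\). Indeed, an element
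\(t\in T_{S(x)}\) lies in \(T_F\) for some finite \(F\subseteq S(x)\),
and \eqref{sections} applies to a clopen neighborhood
\(V\subseteq U_F\) of \(x\). By~\eqref{fiber}, factoring out the
\(b_\alpha\) with \(\alpha\notin S(x)\) gives surjections
\[
 R\longrightarrow T_{S(x)}\longrightarrow M_{S(x)} .
\]
Let \(P_x\) be the kernel of the composite. It is a maximal ideal.

\begin{proposition}\label{prop:primes}
Every prime ideal of \(R\) has the form \(P_x\). If
\(\bigcap_{\alpha}U_\alpha=\emptyset\), then \(1\in d(P)\) for every
prime ideal \(P\).
\end{proposition}

\begin{proof}
Let \(P\) be prime. The only central idempotents of \(R/P\) are \(0\)
and \(1\). So the clopen sets \(V\) with \(1_V\notin P\) form an
ultrafilter in the Boolean algebra of clopen sets. By compactness,
they are the clopen neighborhoods of a point \(x\).

If \(f\in R\) and \(f(x)=0\), then \(1_Vf=0\) for one of these
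neighborhoods. Since \(1_V\equiv1\) modulo \(P\), we get \(f\in P\).
Hence \(P\) is the preimage of a prime ideal of \(T_{S(x)}\). For
\(\alpha\notin S(x)\), the element \(b_\alpha\) is central and
nilpotent in \(T_{S(x)}\), so it lies in that prime ideal. Thus
\(P_x\subseteq P\), and equality holds because \(P_x\) is maximal.

If the sets \(U_\alpha\) have no common point, choose
\(\alpha\notin S(x)\). Then \(b_\alpha\in P\) and \(d(b_\alpha)=1\).
\end{proof}

\subsection{Semiprimeness}

\begin{proposition}\label{prop:semiprime}
Suppose that every \(U_\alpha\) is dense. Then each nonzero ideal of
\(R\) contains \(1_V\) for some nonempty clopen set \(V\). In
particular, \(R\) is semiprime, and \(\bigcap_{x\in Y}P_x=0\) for every
dense set \(Y\subseteq X\).
\end{proposition}

\begin{proof}
Let \(f\) be a nonzero element of an ideal \(I\). It takes a constant
value \(t\ne0\) on some nonempty open set \(O\). Choose a finite set
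\(F\) with \(t\in M_F\). The set \(U_F\) is a finite intersection of
dense open sets, so \(O\cap U_F\) contains a nonempty clopen set \(V\).
By~\eqref{sections}, \(R\) contains \(1_VM_F\), which is a simple
algebra with identity \(1_V\). Its ideal \(I\cap1_VM_F\) contains
\(1_Vf=1_Vt\ne0\). Hence \(1_V\in I\).

An ideal containing a nonzero idempotent is not nilpotent, so \(R\) is
semiprime. Finally, \(1_V\notin P_x\) for \(x\in V\). Since \(Y\) meets
every nonempty clopen set, \(\bigcap_{x\in Y}P_x\) contains no such
\(1_V\) and must be zero.
\end{proof}

\subsection{The space}\label{sec:space}

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(\Lambda\) be a discrete set of cardinality \(\aleph_1\), with
one-point compactification \(\Lambda\cup\{\infty\}\). Put
\[
 X=(\Lambda\cup\{\infty\})^{\mathbb N},\qquad
 V_{n,\alpha}=\{x\in X:x_n=\alpha\},\qquad
 U_\alpha=\bigcup_{n\in\mathbb N}V_{n,\alpha}
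 \quad(\alpha\in\Lambda).
\]
Then \(X\) is a Boolean space. The clopen sets \(V_{n,\alpha}\)
separate its points, so they generate the Boolean algebra of all
clopen sets. This algebra therefore has cardinality \(\aleph_1\). Let
\(R\) be given by~\eqref{algebra} and \(d\) by Lemma~\ref{lem:basic}.
The \(b_\alpha\) are linearly independent, so \(\dim_kR=\aleph_1\).

For fixed \(n\) the sets \(V_{n,\alpha}\) are pairwise disjoint. Hence
\(S(x)\) is countable for every \(x\). As \(\Lambda\) is uncountable,
\(\bigcap_\alpha U_\alpha=\emptyset\). By
Proposition~\ref{prop:primes}, \(1\in d(P)\) for every prime ideal
\(P\).

A basic open set restricts only finitely many coordinates. So each
\(U_\alpha\) is dense, and so is the set \(Y\) of sequences that are
eventually equal to \(\infty\). By Proposition~\ref{prop:semiprime},
\(R\) is semiprime and is a subdirect product of the algebras
\(R/P_x\cong M_{S(x)}\) with \(x\in Y\). For these points \(S(x)\) is
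finite, so \(M_{S(x)}\) is a full matrix algebra over \(k\).
\end{proof}

\subsection{Remarks on the construction}

\begin{remark}[One label]\label{rem:one}
By Proposition~\ref{prop:primes}, all prime ideals of the
algebra~\eqref{algebra} are maximal, so all of them are minimal. Take
one label, the one-point compactification
\(X=\mathbb N\cup\{\infty\}\), and the open set \(\mathbb N\). Then
\(R\) consists of the eventually constant sequences in \(M\) with limit
in \(B\). It is a semiprime PI algebra of countable dimension, and its
minimal prime \(P_\infty\) is not invariant. Thus
Theorems~\ref{thm:countable} and~\ref{thm:index} cannot be strengthened
to cover every minimal prime. We claim no novelty for this elementary
special case.
\end{remark}

\begin{remark}[Powers of the derivation]
The pair \((B,\partial)\) may vary with the label. Let each
\(B_\alpha\) be a finite-dimensional commutative local algebra with
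residue field \(k\), and let \(\partial_\alpha\) be a \(k\)-linear
derivation of it. For the space of Section~\ref{sec:space}, the same
proofs show that \(R\) is semiprime and that each prime ideal contains
the maximal ideal of \(B_\alpha\) for all but countably many
\(\alpha\). For each \(m\ge1\), assign to uncountably many labels the
divided power algebra with basis \(b^{(j)}\), \(0\le j<p^m\), and
derivation \(b^{(j)}\mapsto b^{(j-1)}\). Then \(1\in d^j(P)\) for every
prime \(P\) and every \(j\ge1\). So one cannot in general recover an
invariant prime by passing to a derivation \(d^{p^n}\).
\end{remark}

\section{Invariant primes in countably generated algebras}
\label{sec:countable}

In this section \(R\) is a nonzero semiprime algebra over an arbitrary
commutative ring \(k\). We attach an invariant ideal to each maximal
filter of ideals. It is prime provided that each condition \(xRy=0\)
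can be replaced, on some member of the filter, by finitely many
equations. We then show that one finite set of equations serves for all
\(x,y\) in a finitely generated \(k\)-module. This leaves only
countably many requirements on the filter, however large \(k\) is.

\subsection{Filters of ideals}

Since \(R\) is semiprime, the left and right annihilators of an ideal
\(L\) agree. We denote this ideal by \(L^\perp\). It satisfies
\(L\cap L^\perp=0\).

A \emph{filter} is a nonempty set of nonzero ideals that is closed
under finite intersections and under passing to larger ideals. A
finite product of members of a filter is nonzero, because it contains a
power of their intersection. By Zorn's lemma every filter lies in a
maximal one. For a maximal filter \(\G\), put
\[
 N(\G)=\bigcup_{L\in\G}L^\perp
 =\{x\in R:Lx=0\text{ for some }L\in\G\}.
\]
These ideals are the traces on \(R\) of the primes used in the method
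of orthogonal completion \cite[Chapter~3]{BMM}. We need only the
following properties.

\begin{lemma}\label{lem:filter}
Let \(\G\) be a maximal filter and \(P\) a prime ideal.
\begin{enumerate}
\item[(a)] \(N(\G)\) is a proper invariant ideal.
\item[(b)] An element \(x\) lies outside \(N(\G)\) if and only if
\(RxR\in\G\).
\item[(c)] The ideals not contained in \(P\) form a filter. If \(\G\)
contains this filter, then \(N(\G)\subseteq P\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The union defining \(N(\G)\) is directed and omits \(1\). Let \(d\)
be a derivation, \(l\in L\) and \(x\in L^\perp\). From \(lx=0\) we get
\(l\,d(x)=-d(l)x\in L\cap L^\perp=0\). So each \(L^\perp\) is
invariant.

(b) If \(RxR\in\G\), then \(L\cdot RxR\ne0\) for all \(L\in\G\), so
\(x\notin N(\G)\). Conversely, if \(x\notin N(\G)\), then
\(L\cap RxR\supseteq Lx\ne0\) for all \(L\in\G\). The ideals containing
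one of these intersections form a filter, which equals \(\G\) by
maximality.

(c) The first assertion follows from primeness. If \(x\notin P\), then
\(RxR\in\G\), and (b) gives \(x\notin N(\G)\).
\end{proof}

\subsection{Finitely many middle factors}

\begin{definition}
Let \(W\) be a \(k\)-submodule of \(R\). A nonzero ideal \(J\) is a
\emph{test ideal} for \(W\) if there is a finite set \(F\subseteq R\)
such that, for all \(x,y\in W\) and all ideals \(L\) of \(R\) contained
in \(J\),
\begin{equation}\label{test}
 Lxuy=0\ \text{ for all }u\in F
 \quad\Longrightarrow\quad LxRy=0 .
\end{equation}
\end{definition}

A nonzero ideal inside a test ideal for \(W\) is again a test ideal
for \(W\). We call an ideal \emph{principal} if it has the form
\(RaR\).

\begin{lemma}\label{lem:test}
Let \(W\) be a finitely generated \(k\)-submodule of \(R\). Every
nonzero ideal of \(R\) contains a principal test ideal for \(W\).
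\end{lemma}

\begin{proof}
Let \(w_1,\ldots,w_m\) generate \(W\). For \(u\in R\), consider the
\(k\)-linear map
\[
 \phi_u\colon k^{m^2}\longrightarrow R,\qquad
 (c_{rs})\longmapsto\sum_{r,s}c_{rs}w_ruw_s .
\]
Given \(x,y\in W\), there is \(t\in k^{m^2}\) such that
\(xuy=\phi_u(t)\) for all \(u\).

It suffices to find any test ideal in a given nonzero ideal \(J_0\).
Suppose there is none. We construct nonzero ideals
\(J_0\supseteq J_1\supseteq\cdots\), elements \(u_i\in R\) and vectors
\(t_i\in k^{m^2}\) such that, for \(i\ge1\),
\begin{equation}\label{triangle}
 J_i\,\phi_{u_j}(t_i)=0\quad(1\le j<i),\qquad
 J_i\subseteq R\,\phi_{u_i}(t_i)\,R .
\end{equation}
At step \(i\), condition~\eqref{test} fails for \(J=J_{i-1}\) and
\(F=\{u_1,\ldots,u_{i-1}\}\). This gives an ideal
\(L\subseteq J_{i-1}\), a vector \(t_i\) and an element \(u_i\) with
\(L\phi_{u_j}(t_i)=0\) for \(j<i\) and \(L\phi_{u_i}(t_i)\ne0\). The
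ideal \(J_i=L\phi_{u_i}(t_i)R\) is nonzero, lies in \(L\), and
satisfies~\eqref{triangle}.

Put \(n=m^2+1\). Since \(R\) is semiprime, some prime ideal \(Q\) does
not contain \(J_n\). By~\eqref{triangle},
\[
 \phi_{u_j}(t_i)\in Q\quad(j<i\le n),\qquad
 \phi_{u_i}(t_i)\notin Q\quad(i\le n).
\]
Let \(\mathfrak q\) be the kernel of \(k\to R/Q\). Nonzero central
elements of a prime ring are not zero divisors. Hence
\(k/\mathfrak q\) is a domain and \(R/Q\) is torsion-free over it. The
images of \(t_1,\ldots,t_n\) in \((k/\mathfrak q)^{m^2}\) are linearly
dependent. So there are \(\lambda_i\in k\), not all in
\(\mathfrak q\), such that every entry of \(\sum_i\lambda_it_i\) lies
in \(\mathfrak q\). Let \(j\) be the least index with
\(\lambda_j\notin\mathfrak q\), and apply \(\phi_{u_j}\). The terms
with \(i\ne j\) lie in \(Q\), so \(\lambda_j\phi_{u_j}(t_j)\in Q\).
This contradicts torsion-freeness.
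\end{proof}

\subsection{From test ideals to minimal primes}

Fix a set of generators of the \(k\)-algebra \(R\). Let \(\mathcal W\)
be the family of \(k\)-spans of finite sets of monomials in these
generators, the empty monomial being \(1\). Any two elements of \(R\)
lie in a common member of \(\mathcal W\). If there are at most
\(\kappa\) generators and \(\kappa\) is infinite, then
\(|\mathcal W|\le\kappa\).

\begin{lemma}\label{lem:prime}
If a maximal filter \(\G\) contains a test ideal for each
\(W\in\mathcal W\), then \(N(\G)\) is prime.
\end{lemma}

\begin{proof}
Let \(xRy\subseteq N(\G)\). Choose \(W\in\mathcal W\) containing \(x\)
and \(y\), and a test ideal \(J\in\G\) for \(W\), with finite set
\(F\). For each \(u\in F\), some member of \(\G\) annihilates \(xuy\).
Let \(L\in\G\) be the intersection of \(J\) with these finitely many
members. By~\eqref{test}, \(L(RxR)(RyR)=0\). So \(RxR\) and \(RyR\)
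cannot both belong to \(\G\). By Lemma~\ref{lem:filter}(b), \(x\) or
\(y\) lies in \(N(\G)\).
\end{proof}

\begin{proposition}\label{prop:generic}
Let \(0\ne a\in R\). Suppose that some filter contains \(RaR\) and a
principal test ideal \(Ra_WR\) for each \(W\in\mathcal W\). Then some
invariant minimal prime ideal omits \(a\).
\end{proposition}

\begin{proof}
Extend the filter to a maximal filter \(\G\). By
Lemmas~\ref{lem:prime} and~\ref{lem:filter}(b), the ideal \(N(\G)\) is
prime and omits \(a\) and every \(a_W\). Choose a minimal prime ideal
\(P\subseteq N(\G)\).

Let \(\G'\) be a maximal filter containing all ideals not contained in
\(P\). It contains each \(Ra_WR\), so \(N(\G')\) is prime. By
Lemma~\ref{lem:filter}(c), \(N(\G')\subseteq P\). Minimality gives
\(P=N(\G')\), which is invariant by Lemma~\ref{lem:filter}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
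List the members of \(\mathcal W\) as \(W_1,W_2,\ldots\), and let
\(a\ne0\). Lemma~\ref{lem:test} gives a chain
\(RaR\supseteq J_1\supseteq J_2\supseteq\cdots\) in which \(J_n\) is a
principal test ideal for \(W_n\). The ideals containing some \(J_n\)
form a filter, and Proposition~\ref{prop:generic} applies.
\end{proof}

\subsection{The least number of generators}

\begin{proof}[Proof of Corollary~\ref{threshold}]
The case \(\kappa\le\aleph_0\) is Theorem~\ref{thm:countable}. In a
\(\mathbb Q\)-algebra all minimal prime ideals are invariant
\cite[Proposition~1.1]{GW}, and in a semiprime ring they intersect in
zero. If \(k\) is not a \(\mathbb Q\)-algebra, then some prime number
\(p\) is not a unit of \(k\). So \(k\) has a residue field of
characteristic \(p\) at a maximal ideal. Theorem~\ref{main} for this
field gives a nonzero semiprime \(k\)-algebra with \(\aleph_1\)
generators and no invariant prime ideal.
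\end{proof}

\section{Other finiteness conditions}\label{sec:other}

\subsection{Rings of bounded index}

Let \(R\) be a nonzero semiprime ring and \(a\in R\). The product
\(r\circ s=ras\) is associative, and \(\{r\in R:ara=0\}\) is an ideal
for it. The quotient is the usual local algebra \(R_a\) of \(R\) at
\(a\), which need not have an identity. Call \(a\) \emph{reduced} if
\(R_a\) has no nonzero nilpotent elements. This means that
\[
 arara=0\quad\Longrightarrow\quad ara=0\qquad(r\in R).
\]

\begin{proposition}\label{prop:reduced}
A minimal prime ideal \(P\) that omits a reduced element \(a\) is
invariant.
\end{proposition}

\begin{proof}
Let \(\G\) be a maximal filter containing all ideals not contained in
\(P\). By Lemma~\ref{lem:filter}, \(N=N(\G)\) is invariant and lies in
\(P\). We first prove that, for \(r,s\in R\),
\begin{equation}\label{domain}
 arasa\in N\quad\Longrightarrow\quad ara\in N\ \text{ or }\ asa\in N .
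\end{equation}
Choose \(L\in\G\) with \(L\,arasa=0\). For \(l\in L\) we have
\(l\circ r\circ s=0\) in \(R_a\). In a ring without nonzero nilpotent
elements, \(uv=0\) implies \(vu=0\), and hence \(uwv=0\) for all \(w\).
Inserting factors in this way gives
\(l\circ s\circ r\circ l\circ s=0\). So \(r\circ l\circ s\) has square
zero and vanishes in \(R_a\). This says that \(ara\,l\,asa=0\).
Consequently
\[
 (R\,ara\,R)\,L\,(R\,asa\,R)=0 ,
\]
and Lemma~\ref{lem:filter}(b) gives~\eqref{domain}.

Put \(Q=\{r\in R:aRrRa\subseteq N\}\). This is an ideal. It lies in
\(P\), because \(N\subseteq P\) and \(a\notin P\). Let \(I,J\) be
ideals not contained in \(Q\). There are \(r\in I\) and \(s\in J\) with
\(ara,asa\notin N\). By~\eqref{domain}, the element \(ras\in IJ\) lies
outside \(Q\). Thus \(Q\) is prime, and \(Q=P\) by minimality.

Let \(d\) be a derivation, \(r\in P\), \(u\in aR\) and \(v\in Ra\).
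Then \(urv\in N\), so \(d(urv)\in N\subseteq P\). Therefore
\[
 u\,d(r)\,v=d(urv)-d(u)rv-ur\,d(v)\in P .
\]
So \(aR\,d(r)\,Ra\subseteq P\), and \(d(r)\in P\).
\end{proof}

The next proof builds a nilpotent element from a triangular system of
products. This is a standard argument for rings of bounded index;
compare Hannah \cite{Hannah}.

\begin{lemma}\label{lem:index}
If \(R\) has bounded index, then every nonzero ideal \(J\) contains a
nonzero reduced element.
\end{lemma}

\begin{proof}
If \(J\) has no nonzero nilpotent elements, then each \(a\in J\) is
reduced. Indeed, \(arara=0\) gives \((ar)^3=0\), so \(ar=0\).

Otherwise choose a nilpotent \(x\in J\) of largest index \(n\ge2\), and
put \(a=x^{n-1}\ne0\). Suppose that \(arara=0\) but \(c=ara\ne0\).
Define
\[
 (s_1,\ldots,s_{n+1})=(1,x,\ldots,x^{n-1},c),\qquad
 (t_1,\ldots,t_{n+1})=(x^{n-1},\ldots,x,ra,1).
\]
The equations \(x^n=0\), \(cx=0\) and \(cra=0\) show that \(s_it_j=0\)
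for \(i>j\). The product \(m_i=s_it_i\) equals \(a\) for \(i<n\), and
equals \(c\) for \(i=n,n+1\). So each ideal \(Rm_iR\) contains \(c\).
Since \((RcR)^{n+1}\ne0\), there are \(r_1,\ldots,r_n\in R\) with
\[
 m_1r_1m_2r_2\cdots r_nm_{n+1}\ne0 .
\]
For \(1\le i\le n\), put \(z_i=t_ir_is_{i+1}\). These elements lie in
\(J\), and \(z_iz_j=0\) for \(j\le i\). Hence
\(z=z_1+\cdots+z_n\in J\) satisfies \(z^{n+1}=0\) and
\[
 z^n=z_1\cdots z_n=m_1r_1m_2r_2\cdots r_nm_{n+1}\ne0 .
\]
This contradicts the choice of \(n\). So \(a\) is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Suppose that the intersection of the invariant minimal primes is
nonzero. By Lemma~\ref{lem:index} it contains a reduced element
\(a\ne0\). As \(R\) is semiprime, some minimal prime omits \(a\). This
prime is invariant by Proposition~\ref{prop:reduced}, a contradiction.
\end{proof}

\subsection{The countable chain condition}\label{sec:martin}

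Two elements of a partially ordered set are \emph{compatible} if they
have a common lower bound. The set is \emph{ccc} if each family of
pairwise incompatible elements is countable. A subset is \emph{dense}
if it contains an element below any given one. The axiom
\(\MA(\kappa)\) says that, for any family of at most \(\kappa\) dense
subsets of a nonempty ccc partially ordered set, some downward directed
subset meets them all.

We use two standard facts \cite[Chapter~II, Section~3]{Kunen}. First,
if \(\MA(\kappa)\) fails for an infinite \(\kappa\), then it fails for
a partially ordered set of cardinality at most \(\kappa\). Second,
every nonempty partially ordered set has an order-preserving map \(e\)
onto a dense subset of the nonzero elements of a Boolean algebra, such
that \(q\) and \(r\) are compatible exactly when
\(e(q)\wedge e(r)\ne0\).

\begin{proof}[Proof of Theorem~\ref{thm:martin}]
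Assume (a). Let \(R\) be as in (b) and \(0\ne a\in R\). Order the
nonzero ideals contained in \(RaR\) by inclusion. In a family of ideals
with pairwise zero intersections, each member \(I\) satisfies
\(I\cap I^\perp=0\), and \(I^\perp\) contains all the other members. So
the sum of the family is direct, and the ordered set is ccc. By
Lemma~\ref{lem:test}, for each \(W\in\mathcal W\) the principal test
ideals for \(W\) in \(RaR\) form a dense subset. Since
\(|\mathcal W|\le\kappa\), some downward directed set meets all these
subsets. It generates a filter to which
Proposition~\ref{prop:generic} applies. This proves (b), and (b)
clearly implies (c).

Suppose that (a) fails. Choose a nonempty ccc partially ordered set
\(\mathbb P\) with \(|\mathbb P|\le\kappa\), and a family \(\Lambda\)
of at most \(\kappa\) dense subsets that no downward directed set meets
simultaneously. For \(q,r\in\mathbb P\), the set
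\[
 D_{q,r}=\{s: s\le q\text{ and }s\le r\}\cup
 \{s: s\text{ is incompatible with }q\text{ or with }r\}
\]
is dense. Add all these sets to \(\Lambda\), which keeps
\(|\Lambda|\le\kappa\).

Take \(e\) as above. Let \(X\) be the space of ultrafilters of the
Boolean subalgebra generated by \(e(\mathbb P)\). It is a Boolean space
with at most \(\kappa\) clopen sets. Each nonempty clopen set contains
a nonempty set of the form \(\{x:e(q)\in x\}\). Hence every disjoint
family of nonempty clopen sets is countable, and the open sets
\[
 U_D=\{x\in X:e(s)\in x\text{ for some }s\in D\}\qquad(D\in\Lambda)
\]
are dense.

Suppose that \(x\) lies in all the \(U_D\). Then
\(H=\{q:e(q)\in x\}\) meets every member of \(\Lambda\), and any two
elements of \(H\) are compatible. For \(q,r\in H\), an element of
\(H\cap D_{q,r}\) must therefore lie below both \(q\) and \(r\). So
\(H\) is downward directed, contrary to the choice of \(\Lambda\).
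Thus \(\bigcap_{D\in\Lambda}U_D=\emptyset\).

Form the algebra~\eqref{algebra} over \(\mathbb F_p\) from these data.
By Lemma~\ref{lem:basic} it has cardinality at most \(\kappa\). By
Proposition~\ref{prop:semiprime} it is semiprime. The same proposition
shows that it is ccc, since an uncountable direct sum of nonzero ideals
would give uncountably many disjoint nonempty clopen sets. By
Proposition~\ref{prop:primes}, its derivation \(d\) maps no prime ideal
into itself. So (c) fails.
\end{proof}

The axiom \(\MA(\aleph_1)\) fails under the continuum hypothesis, and
it is consistent with ZFC if ZFC is consistent \cite{ST}. Hence the
existence of a ccc semiprime ring of cardinality \(\aleph_1\) with no
invariant prime ideal is independent of ZFC. At cardinality
\(2^{\aleph_0}\) there is an explicit example.

\begin{example}
Let \(X\) be the Cantor set, \(\Lambda=X\),
\(U_\alpha=X\setminus\{\alpha\}\) and \(k=\mathbb F_p\). These open
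sets are dense and have empty intersection, and \(X\) has only
countably many clopen sets. By the results of
Section~\ref{sec:counterexample}, the algebra~\eqref{algebra} is a ccc
semiprime ring of cardinality \(2^{\aleph_0}\), and \(1\in d(P)\) for
each of its prime ideals \(P\).
\end{example}

\end{document}
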